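\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, enumerate, amsthm}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Grp}{\mathbf{Grp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mal}{\mathsf{Mal}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\Ari}{\mathsf{Ari}}
\newcommand{\NU}{\mathsf{NU}}
\newcommand{\Cube}{\mathsf{Cube}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\eot}[1]{\in_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Characterizations of cube categories\\ and the splitting of matrix properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Baker--Pixley Theorem recovers a subalgebra of a finite product from its projections, provided that there is a near-unanimity term. We extend it to all cube terms, for varieties and for regular categories: the $k$-cube property holds if and only if every relation can be recovered from its $(k-1)$-fold projections together with the coset that it generates in a product of free groups. The same construction shows that the poset of non-degenerate matrix properties of regular categories is the direct product of the chain $2<3<\cdots$ and the poset of matrix properties of Mal'tsev categories. This reduces the implication problem for matrix properties to the Mal'tsev case. It solves the problem when the premise or the conclusion has no affine model, since the only such properties are arithmeticity and the near-unanimity properties.
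\end{abstract}

\section{Introduction}
Lattices have a majority term and groups have a Mal'tsev term. Each of these terms restricts the subalgebras of a finite product, but in a very different way. To compare them, let $R\subseteq A_1\times\cdots\times A_r$ be a relation between sets. Write $H_k(R)$ for the set of tuples which, on each set of fewer than $k$ coordinates, agree with some member of $R$. Write $G(R)$ for the set of tuples $t\in A_1\times\cdots\times A_r$ for which an equation
\[
t=a_1a_2^{-1}a_3\cdots a_{2m}^{-1}a_{2m+1},\qquad a_1,\dots,a_{2m+1}\in R,
\]
holds in $F(A_1)\times\cdots\times F(A_r)$, where $F(A)$ is the free group on the set $A$. Both $H_k(R)$ and $G(R)$ contain $R$.

\begin{theorem}[\cite{BP75}]\label{thm-BP}
For $k\geqslant3$, a variety has a $k$-ary near-unanimity term if and only if $R=H_k(R)$ for every subalgebra $R$ of a finite product.
\end{theorem}

The counterpart for Mal'tsev terms is recent. It is a restatement of the theorem on \emph{Catalan polymorphisms} of Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlstr\"om.

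\begin{theorem}[\cite{BGJLW25}]\label{thm-BGJLW}
A variety has a Mal'tsev term if and only if $R=G(R)$ for every subalgebra $R$ of a finite product.
\end{theorem}

Near-unanimity terms and Mal'tsev terms are both instances of \emph{cube terms}, which among finite algebras characterize those with few subpowers \cite{BIMMVW10}. Our first aim is to show that the two theorems above account for all relations in this larger class: \emph{a variety has a $k$-cube term if and only if}
\[
R=H_k(R)\cap G(R)
\]
\emph{for every subalgebra $R$ of a finite product.} Hoefnagel \cite{Hoe19} proved the case $k=3$ of Theorem~\ref{thm-BP}, and the Pairwise Chinese Remainder Theorem, for regular categories. We work in the same generality (Theorem~\ref{thm-characterization}). For a finite algebra, the free groups can be replaced by one finite Mal'tsev algebra, which serves for relations of all arities (Theorem~\ref{thm-finite}).

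Our second aim concerns the \emph{matrix properties} of Z.~Janelidze \cite{Jan06}, which include the majority, Mal'tsev and cube properties. Implications between them can be decided for finitely complete categories \cite{HJJ22}. Hoefnagel and Jacqmin \cite{HJ24} ask whether they can be decided for regular categories. They show that, in that context, every matrix property either implies the Mal'tsev property $\Mal$ or follows from the majority property, and that arithmeticity implies all the non-trivial ones. We attach to a matrix $M$ a number $\dim M$, which is read off from its entries, and prove the following (Theorem~\ref{thm-main}).

\begin{theorem*}
Let $M$ and $N$ be non-degenerate matrices. For regular categories, $M$ implies $N$ if and only if $\dim M\leqslant\dim N$ and $M$ implies $N$ in the presence of $\Mal$. Every dimension $k\geqslant2$ occurs together with every non-trivial matrix property of Mal'tsev categories.
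\end{theorem*}

Thus the poset of matrix properties is a direct product. Its level $k\geqslant 3$ is a copy of the Mal'tsev level, with $k$-ary near-unanimity in the place of arithmeticity and the $k$-cube property in the place of $\Mal$. We deduce a simple test for $M\Rightarrow N$ whenever one of the two properties fails for vector spaces over every field (Corollary~\ref{cor-decide}). In particular, we determine which matrix properties imply the majority property. We do not decide implications between the remaining Mal'tsev properties.

All of these results come from one construction (Theorem~\ref{thm-localization}): if a tuple is missing from a relation although its small projections are present, then it stays missing in a relation which has Mal'tsev operations. The closest earlier result is the theorem of Kearnes and Szendrei \cite{KS12} that, in a variety with a $k$-cube term, the critical relations of arity at least $k$ have the parallelogram property. We need more than this, namely operations, and we need them in a category in which there are no terms to compose.

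\section{Preliminaries}
We use regular categories \cite{BGO71} as in \cite{Hoe19}. For a subobject $R$ of $X$, we write $t\eot{S}R$ when $t:S\rightarrow X$ factors through $R$. If $\alpha:Q\rightarrow S$ is a regular epimorphism, then $t\alpha\eot{Q}R$ if and only if $t\eot{S}R$.

A \emph{matrix} $M$ has finitely many rows $i$, a finite non-empty set $C$ of \emph{left columns}, and one \emph{right column}. Its entries are variables, written $x_{ic}$ in the left column $c$ and $y_i$ in the right column. The \emph{identities of $M$} are
\[
f\big((x_{ic})_{c\in C}\big)=y_i,\qquad\text{one for each row }i.
\]
Let $M$ have $r$ rows. An \emph{interpretation} of $M$ in sets $A_1,\dots,A_r$ replaces the variables of row $i$ by elements of $A_i$, independently in different rows. A relation $R\subseteq A_1\times\cdots\times A_r$ is \emph{$M$-closed} if it contains the right column of every interpretation whose left columns it contains. For a relation in a regular category the definition is the same, with morphisms $S\rightarrow A_i$ as elements. A category \emph{has the property $M$} if all of its $r$-ary relations are $M$-closed. A variety has it if and only if some term satisfies the identities of $M$ \cite{Jan06}. We write $M\Rightarrow N$ if every regular category with the property $M$ has the property $N$.

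\begin{definition}
A left column $c$ \emph{solves} a set $I$ of rows if $x_{ic}=y_i$ for all $i\in I$. The \emph{dimension} $\dim M$ is the least size of a set of rows which no left column solves, or $\infty$ if there is no such set. The matrix $M$ is \emph{non-trivial} if for any rows $i,j$ there is a sequence of left columns, the first solving $\{i\}$ and the last solving $\{j\}$, in which consecutive columns agree in row $i$ or in row $j$. It is \emph{non-degenerate} if it is non-trivial and of finite dimension.
\end{definition}

A trivial matrix forces a category to be a preorder, and a matrix of infinite dimension holds in every category \cite{HJJ22}. The identities of a non-trivial matrix are consistent: a tuple which is an instance of two rows is assigned the same value by both. They also force $f$ to be idempotent.

\begin{example}
Let $k\geqslant2$, and let $\Delta$ be a family of non-empty subsets of $\{1,\dots,k\}$. The matrix $\Cube(\Delta)$ has rows $1,\dots,k$ and left columns $U\in\Delta$. The entry in row $l$ and column $U$ is $y$ if $l\in U$ and $x$ otherwise, and the right column consists of $x$'s. Taking all non-empty subsets gives $\Cube_k$. Taking the singletons, for $k\geqslant3$, gives $\NU_k$. Taking $\{1,2\},\{1\},\dots,\{k\}$, in this order, gives $\Edge_k$, whose identities are
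\begin{align*}
E(y,y,x,x,\dots,x)&=x,\\
E(y,x,y,x,\dots,x)&=x,\\
E(x,x,x,\dots,y,\dots,x)&=x\quad\text{($y$ in any one of the last $k-2$ places).}
\end{align*}
These three matrices are non-degenerate, of dimension $k$. We put $\Maj=\NU_3$ and $\Mal=\Cube_2=\Edge_2$. Up to the order of the arguments, the identities of $\Mal$ are $p(x,y,y)=x=p(y,y,x)$, and $\Mal$-closed means difunctional.
\end{example}

Our substitute for terms will be operations which are defined on finitely many elements at a time. They are related to the approximate operations of \cite{BJ08}.

\begin{definition}
Let $R\subseteq A_1\times\cdots\times A_r$ be a relation between sets. A \emph{box} is a product $B=B_1\times\cdots\times B_r$ of finite subsets $B_i\subseteq A_i$. A family of maps $f_i:B_i^n\rightarrow A_i$ \emph{preserves} $R$ if, applied coordinatewise, it sends any $n$ tuples of $R\cap B$ to a tuple of $R$. For a non-trivial matrix $M$, an \emph{$M$-operation on $B$} is a family $f_i:B_i^C\rightarrow A_i$ which preserves $R$ and satisfies the identities of $M$. We call $R$ an \emph{$M$-relation} if there is an $M$-operation on every box.
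\end{definition}

We usually omit the subscript of $f_i$. Operations on different boxes need not agree. A subalgebra of a product in a variety with the property $M$ is an $M$-relation. So is the projection of an $M$-relation to a set of coordinates, as one sees by choosing preimages of the finitely many tuples in a box.

\begin{lemma}\label{lem-sets}
Let $M_1,\dots,M_s$ be non-trivial matrices and $N$ any matrix. The following are equivalent.
\begin{enumerate}[(i)]
\item Every regular category with the properties $M_1,\dots,M_s$ has the property $N$.
\item Every relation between sets which is an $M_j$-relation for all $j$, and whose arity is the number of rows of $N$, is $N$-closed.
\end{enumerate}
If they hold and $N$ is non-trivial, then a relation of any arity which is an $M_j$-relation for all $j$ is an $N$-relation.
\end{lemma}

\begin{proof}
Call a relation \emph{definable} from $R$ if it is given by a formula built from $R$ and equalities by conjunction and existential quantification. Its coordinates may be collected into groups in any way. We first show that, for non-trivial $M$, a relation $R$ is an $M$-relation if and only if all relations definable from it are $M$-closed.

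For the `only if' part, apply an $M$-operation on a box which contains the given elements and the witnesses for the quantifiers. For the `if' part, let $B$ be a box and let $Z\subseteq\prod_iA_i^{B_i^C}$ be the set of families which preserve $R$. This set is definable, and contains the projection to the argument $c$ for each $c\in C$. Project $Z$ to those coordinates $(i,a)$ for which $a\in B_i^C$ is an instance of a row of $M$. Choose one such row for each of them, and group them according to the chosen row. The projections to the arguments now form the left columns of an interpretation of $M$. A member of $Z$ lying over its right column is an $M$-operation.

Next, $N$-closedness of a relation is an inclusion between two subobjects which are formed by finite limits. It is therefore preserved by regular functors, and reflected by any family of them which jointly reflects isomorphisms.

Assume (ii), and let $R$ be a relation in a regular category $\C$ with the properties $M_j$. Passing to a full subcategory closed under finite limits and images, we may assume that $\C$ is small. By Barr's theorem \cite{BGO71}, the regular functors $U:\C\rightarrow\Set$ jointly reflect isomorphisms. Each relation definable from $U(R)$ comes from a relation in $\C$, and so is $M_j$-closed. Hence $U(R)$ is an $M_j$-relation for all $j$, and is $N$-closed. It follows that $R$ is $N$-closed.

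Assume (i), and let $R$ be an $M_j$-relation for all $j$. The sets definable from $R$, with the maps whose graphs are definable, form a regular category. Its inclusion into $\Set$ is regular and reflects isomorphisms. It has the properties $M_j$, and hence the property $N$. So every relation definable from $R$ is $N$-closed, which gives (ii) and the last assertion.
\end{proof}

For non-trivial $M$ and $M'$, let $M\wedge M'$ be the matrix with left columns $C\times C'$ and with the rows of both matrices, where a row of $M$ ignores the second index and a row of $M'$ ignores the first. It is non-trivial, and its dimension is the smaller of $\dim M$ and $\dim M'$. An $(M\wedge M')$-operation gives an $M$-operation and an $M'$-operation by identifying arguments. Conversely, applying an $M'$-operation along $C'$ and then an $M$-operation along $C$ gives an $(M\wedge M')$-operation. By Lemma~\ref{lem-sets}, this matrix expresses the conjunction of the two properties (compare \cite{HJJ22}). We put $\Ari=\Mal\wedge\Maj$.

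\section{The edge theorem for categories}
A variety with a $k$-cube term has a $k$-edge term \cite{BIMMVW10}. In this section we establish this for regular categories, by discarding one column at a time.

\begin{lemma}\label{lem-remove}
Let $\Delta$ contain $\{1,2\}$ and all singletons, and be closed under non-empty subsets. Let $W$ be a maximal member of $\Delta$. Suppose that $W'\in\Delta\setminus\{W\}$ has at least two elements, and that $j\in W\cap W'$. Then $\Cube(\Delta)\Rightarrow\Cube(\Delta\setminus\{W\})$.
\end{lemma}

\begin{proof}
Let $R\subseteq A_1\times\cdots\times A_k$ be a $\Cube(\Delta)$-relation and let $x_l,y_l\in A_l$. Write $v_U$ for the tuple with $y_l$ in the coordinates $l\in U$ and $x_l$ in the others. Suppose that $v_U\in R$ for all $U\in\Delta\setminus\{W\}$. We must show that $v_\emptyset\in R$.

Let $f$ be a $\Cube(\Delta)$-operation on $\prod_l\{x_l,y_l\}$. Let $z$ be the value of $f_j$ at the tuple with $y_j$ in the place $\{j\}$ and $x_j$ in all other places. Define $v'_V$ like $v_V$, with $z$ in place of $y_j$. Since $R$ is $\Cube(\Delta)$-closed and $v'_\emptyset=v_\emptyset$, it is enough to show that $v'_V\in R$ for all $V\in\Delta$. This is clear if $j\notin V$. Otherwise we exhibit $v'_V$ as $f\big((v_{\phi(U)})_{U\in\Delta}\big)$ for a map $\phi:\Delta\rightarrow\Delta\setminus\{W\}$. In both cases below, $j\in\phi(U)$ exactly when $U=\{j\}$, so that the $j$-th coordinate is $z$.

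If $V=\{j\}$, put $\phi(\{j\})=\{j\}$ and $\phi(U)=U\setminus\{j\}$ for the other $U$. In a coordinate $l\neq j$, the $l$-th identity gives $x_l$.

If $V\neq\{j\}$, let $V'=V$ when $V\neq W$, and $V'=W'$ when $V=W$. Put
\[
\phi(U)=\begin{cases}V'&\text{if }U=\{j\},\\ V'\setminus\{j\}&\text{if }j\in U\neq\{j\},\\ V\setminus\{j\}&\text{if }j\notin U.\end{cases}
\]
In a coordinate $l\neq j$, the places containing $j$ all carry the same element, and the other places carry the $l$-th coordinate of $v_V$. The $j$-th identity returns the latter.
\end{proof}

\begin{proposition}\label{prop-edge}
If $M$ is non-trivial and $\dim M\leqslant k<\infty$, then $M\Rightarrow\Cube_k\Rightarrow\Edge_k$.
\end{proposition}

\begin{proof}
Choose rows $i_1,\dots,i_k$, with repetitions allowed, which no left column solves. The sets $U(c)=\{l\mid x_{i_lc}\neq y_{i_l}\}$ are non-empty. If $f$ is an $M$-operation, then $(a_U)_U\mapsto f\big((a_{U(c)})_c\big)$ is a $\Cube_k$-operation. This gives the first implication.

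For the second, use Lemma~\ref{lem-remove} repeatedly. First remove the sets with at least three elements, largest first, taking for $W'$ a two-element subset of $W$. Then remove each pair $\{j,l\}$ not containing $1$, taking $W'=\{1,j\}$. Finally remove the pairs $\{1,l\}$ with $l\geqslant3$, taking $W'=\{1,2\}$.
\end{proof}

\section{Passing to a Mal'tsev relation}
Let $R\subseteq A_1\times\cdots\times A_r$. A \emph{witness} for a tuple $t$ at the coordinate $l$ is a tuple $t^l\in R$ which agrees with $t$ outside $l$. A \emph{gap} of $R$ is a tuple $t\notin R$ which has a witness at every coordinate. Two tuples are \emph{adjacent} if they agree in some coordinate, and a set of tuples is \emph{connected} if it is so for this adjacency. As usual, $R$ is \emph{subdirect} if it projects onto each $A_i$.

\begin{lemma}\label{lem-reduction}
Let $k\geqslant3$ and $t\in H_k(R)\setminus R$. There are a set $I$ of at least $k$ coordinates, subsets $A_i^0\subseteq A_i$, a connected subdirect relation $R_0\subseteq\prod_{i\in I}A_i^0$, and maps $\rho_i:A_i\rightarrow A_i^0$ for $i\in I$, such that $\rho$ sends $R$ into $R_0$ and $t$ to a gap of $R_0$. Moreover, $R_0$ is an $M$-relation whenever $R$ is.
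\end{lemma}

\begin{proof}
Choose $I$ minimal such that the projection of $t$ to $I$ is not in the projection of $R$. Then $|I|\geqslant k$. After projecting, we may assume that $I$ contains all coordinates and that $t$ is a gap. As $k\geqslant3$, its witnesses are pairwise adjacent. Let $R_0$ be their connected component in $R$, and let $A_i^0$ be the $i$-th projection of $R_0$. Fix $a\in R_0$. Let $\rho_i$ be the identity on $A_i^0$ and send all other elements to $a_i$. Then $\rho$ fixes $R_0$ and $t$, and sends the other components of $R$ to $a$.

Given a box $B$ in $\prod_iA_i^0$, choose a finite connected set $S\subseteq R_0$ which contains $R_0\cap B$ and whose $i$-th projection contains $B_i$ for each $i$. Let $f$ be an $M$-operation for $R$ on a box containing $S$. Moving one argument of $f$ to an adjacent tuple moves the value to an adjacent tuple. So every value of $f$ on $S$ is connected in $R$ to a value $f(s,\dots,s)=s$, and lies in $R_0$. Hence $f$ restricts to an $M$-operation for $R_0$ on $B$.
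\end{proof}

The next lemma is a form of the parallelogram property of \cite{KS12}. In it we separate one coordinate of a tuple from the rest.

\begin{lemma}\label{lem-rectangle}
Let $R$ be an $\Edge_k$-relation of arity $r\geqslant k$, and let $t=(x,t')$ have a witness at every coordinate. If $(b,t')$, $(b,s)$ and $(x,s)$ are in $R$, then $t\in R$.
\end{lemma}

\begin{proof}
Number the coordinates so that the separated one is the first, and choose witnesses $t^2,\dots,t^k$. Let $E$ be an $\Edge_k$-operation on a box containing all these tuples, and put $b'=E(x,b,x,\dots,x)$. The tuples
\[
u=E\big(t^2,(b,t'),t^2,t^3,\dots,t^k\big),\qquad w=E\big((x,s),(b,s),t^2,t^2,\dots,t^2\big)
\]
are in $R$, and both have first coordinate $b'$. By the identities, $u$ agrees with $t$ in the other coordinates, and $w$ agrees there with $t^2$. Hence $E'(w,u,t^2,\dots,t^k)=t$ for an $\Edge_k$-operation $E'$ on a box containing these tuples.
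\end{proof}

\begin{lemma}\label{lem-gap}
Let $R$ be an $\Edge_k$-relation of arity $r\geqslant k$, let $t$ be a gap, and let $a\in R$. Let $S\subseteq R$ be a finite connected set containing $a$ and witnesses $t^1,\dots,t^r$ for $t$. If $E$ is an $\Edge_k$-operation on a box containing $S$ and $t$, then $E(a,t,a,\dots,a)$ is a gap.
\end{lemma}

\begin{proof}
For $\bar a=(a_0,a_2,\dots,a_k)\in S^k$, put $q(\bar a,z)=E(a_0,z,a_2,\dots,a_k)$. The tuple $q(\bar a,t)$ has the witnesses $q(\bar a,t^l)$. We claim that its membership in $R$ does not depend on $\bar a$.

Since $S$ is connected, it suffices to compare $\bar a$ with a sequence $\bar a'$ obtained by replacing one entry by a tuple which agrees with it in some coordinate $j$. Suppose that $q(\bar a,t)\in R$. Changing $\bar a$ to $\bar a'$ does not affect the coordinate $j$, and changing $t$ to $t^j$ affects no other coordinate. Separating the coordinate $j$, the tuples
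\[
q(\bar a',t),\quad q(\bar a',t^j),\quad q(\bar a,t^j),\quad q(\bar a,t)
\]
therefore have the form $(x,t'),(b,t'),(b,s),(x,s)$. The last three are in $R$, and by Lemma~\ref{lem-rectangle} so is the first. This proves the claim.

For $\bar a=(t^2,t^2,t^3,\dots,t^k)$ the identities give $q(\bar a,t)=t\notin R$. So $q(\bar a,t)\notin R$ for $\bar a=(a,\dots,a)$ as well.
\end{proof}

The maps $z\mapsto E(a,z,a,\dots,a)$ may identify many elements, but they do not close gaps. We now compose them until a Mal'tsev operation appears. The idea of shrinking an algebra by unary polynomials is that of tame congruence theory \cite{HM88}, and the operation $p$ below is taken from \cite{BIMMVW10}.

\begin{lemma}\label{lem-quasi}
Let $R$ be a connected subdirect $\Edge_k$-relation of arity $r\geqslant k$, and let $B$ be a box containing a gap $t$. There are families $g_i:B_i\rightarrow A_i$ and $u_i:B_i^3\rightarrow A_i$, both preserving $R$, such that $g(t)$ is a gap and
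\[
u(x,y,y)=u(y,y,x)=g(x).
\]
If the $A_i$ are finite and $B_i=A_i$, then $g$ can be chosen to send every gap to a gap.
\end{lemma}

\begin{proof}
Regard a family $u$ as one function on the disjoint union of the sets $B_i^3$, and let $Z$ be the set of those families which preserve $R$. Each $a\in R$ gives a member of $Z$, with constant value $a_i$ on $B_i^3$, which we also denote by $a$. Let $\Omega_1$ be the set of triples of the form $(x,y,y)$, and $\Omega_2$ the set of triples of the form $(y,y,x)$. For a unary family $g$, let $g^*$ be the function on $\Omega_1\cup\Omega_2$ which takes the value $g(x)$ at both of these triples.

Call a set $\Theta$ with $\Omega_1\subseteq\Theta\subseteq\Omega_1\cup\Omega_2$ \emph{good} if there are a family $g$ preserving $R$, with $g(t)$ a gap, and some $u\in Z$, such that $u=g^*$ on $\Theta$. The inclusion and the first projection show that $\Omega_1$ is good. It suffices to show that a good set $\Theta$ remains good when we add one triple $\omega\in\Omega_2$, say $\omega\in B_i^3$.

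Take $g$ and $u$ for $\Theta$, and define $u',u''\in Z$ by
\[
u'(x,y,z)=u(y,y,z),\qquad u''(x,y,z)=g(z).
\]
Then $u'=u''$ on $\Theta$: at $(x,y,y)$ both have the value $g(y)$, and at a triple $(y,y,x)\in\Theta$ both have the value $g(x)$. Also $u'(\omega)=u(\omega)$ and $u''(\omega)=g^*(\omega)$. Since $R$ is subdirect, there is $a\in R$ with $a_i=g^*(\omega)$.

Choose an $\Edge_k$-operation $E$ on a box which contains $a$ and all values of $g$ and $u$, and which is large enough for Lemma~\ref{lem-gap} to apply to $a$ and $g(t)$. Put
\[
p(x,y,z)=E(y,z,x,\dots,x),\qquad e(z)=p(a,a,z).
\]
Then $p(x,y,y)=x$ and $e(a)=a$, and $eg(t)$ is a gap. The functions $eu$ and $w=p(a,u'',u')$ are in $Z$, and
\[
w=a\ \text{ on }\Theta,\qquad w(\omega)=eu(\omega).
\]
Now choose $p'$ and $e'$ in the same way, for the same tuple $a$ and the gap $eg(t)$, on a box containing also the values of $eg$, $eu$ and $w$. Then $e'eg(t)$ is a gap, and $w'=p'(a,w,eu)$ is in $Z$. On $\Theta$ we have
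\[
w'=p'(a,a,eg^*)=(e'eg)^*.
\]
At $\omega$ the last two arguments of $p'$ are equal, so that
\[
w'(\omega)=a_i=e'e(a_i)=(e'eg)^*(\omega).
\]
Thus $\Theta\cup\{\omega\}$ is good.

In the finite case, take every edge operation on the whole product. By Lemma~\ref{lem-gap} with $S=R$, each of the maps $e$ and $e'$ then sends all gaps to gaps.
\end{proof}

\begin{theorem}\label{thm-localization}
Let $M$ be a non-trivial matrix with $\dim M\leqslant k<\infty$. Let $R$ be an $M$-relation, $S$ a finite subset of $R$, and $t\in H_k(R)\setminus R$. Then there are a relation $R'\subseteq A'_1\times\cdots\times A'_r$, which is both an $M$-relation and a $\Mal$-relation, and maps $h_i:B_i\rightarrow A_i'$ on a box containing $S$ and $t$, such that $h(S)\subseteq R'$ and $h(t)\notin R'$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-edge} and Lemma~\ref{lem-sets}, $R$ is an $\Edge_k$-relation. If $k=2$, take $R'=R$. If $k\geqslant3$, then by Lemma~\ref{lem-reduction} we may assume that $R$ is connected and subdirect, of arity at least $k$, and that $t$ is a gap. For the discarded coordinates we take $A'_i$ to have one element.

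Let $B^0$ be a box containing $S$ and $t_0=t$. Given a box $B^n$ containing a gap $t_n$, choose $g^{(n)}$ and $u^{(n)}$ by Lemma~\ref{lem-quasi}, and choose an $M$-operation $f^{(n)}$ on the box $g^{(n)}(B^n)$. Let $B^{n+1}$ be a box containing all values of these three families, and put $t_{n+1}=g^{(n)}(t_n)$. Let $A_i'$ be the colimit of
\[
B_i^0\xrightarrow{g_i^{(0)}}B_i^1\xrightarrow{g_i^{(1)}}B_i^2\longrightarrow\cdots,
\]
let $h_i:B_i^0\rightarrow A_i'$ be the canonical map, and let $R'$ be the union of the images of the sets $R\cap B^n$. Then $h(S)\subseteq R'$. If $h(t)$ were in $R'$, then $t_n$ would be in $R$ for large $n$. So $h(t)\notin R'$.

Let $B'$ be a box in $\prod_iA_i'$. For large $n$, the inclusion of $B'$ lifts to maps $\sigma_i:B'_i\rightarrow B_i^n$ which send $R'\cap B'$ into $R$. Consider
\[
(x,y,z)\mapsto u^{(n)}(\sigma x,\sigma y,\sigma z),\qquad (x_c)_c\mapsto f^{(n)}\big((g^{(n)}\sigma x_c)_c\big),
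\]
each followed by the map from $B^{n+1}$ to the colimit. That map sends $g^{(n)}\sigma x$ to $x$. So these are a $\Mal$-operation and an $M$-operation for $R'$ on $B'$.
\end{proof}

\section{The Baker--Pixley Theorem for cube categories}
The following lemma is Theorem~\ref{thm-BGJLW} for operations on boxes. The maps $\psi_m$ are the Catalan polymorphisms of \cite{BGJLW25}. We construct them as one fills a horn in a simplicial group, which allows a new Mal'tsev operation at each step.

\begin{lemma}\label{lem-catalan}
If $R$ is a $\Mal$-relation, then $G(R)=R$.
\end{lemma}

\begin{proof}
Fix a box $B$. For a sequence $x=(x_1,\dots,x_{2m+1})$, let $\partial_jx$ be obtained by deleting $x_j$ and $x_{j+1}$, and let $x^{[j]}$ be obtained by replacing $x_{j+1}$ by $x_j$. We construct $(2m+1)$-ary families $\psi_m$ on $B$ which preserve $R$, such that $\psi_0(x)=x$ and
\[
\psi_m(x)=\psi_{m-1}(\partial_jx)\quad\text{whenever }x_j=x_{j+1}.\tag{$*_j$}
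\]
Given $\psi_{m-1}$, let $u_0$ be the first projection, and for $j=1,\dots,2m$ put
\[
u_j(x)=p_j\big(u_{j-1}(x),\,u_{j-1}(x^{[j]}),\,\psi_{m-1}(\partial_jx)\big),
\]
where $p_j$ is a Mal'tsev operation on a box containing all values of $u_{j-1}$ and $\psi_{m-1}$. We claim that $u_j$ satisfies $(*_1),\dots,(*_j)$, so that $\psi_m=u_{2m}$ will do.

If $x_j=x_{j+1}$, then the first two arguments of $p_j$ are equal, which gives $(*_j)$. Suppose that $x_l=x_{l+1}$ with $l<j$. The same equation holds in $x^{[j]}$, so the second argument is $\psi_{m-1}(\partial_lx^{[j]})$. The third is $\psi_{m-1}(\partial_jx^{[j]})$. These are equal: if $l=j-1$ the two sequences coincide, and otherwise both values are obtained by applying $\psi_{m-2}$ after both deletions. Hence $u_j(x)=u_{j-1}(x)$, which gives $(*_l)$.

Now let $t=a_1a_2^{-1}\cdots a_{2m+1}$ be in $G(R)$, and let $B$ contain the $a_j$. In each coordinate, the word is reduced to a letter by successive deletions of equal neighbours. So $t=\psi_m(a_1,\dots,a_{2m+1})\in R$.
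\end{proof}

\begin{proposition}\label{prop-hull}
If $R$ is an $\Edge_k$-relation, then $R=H_k(R)\cap G(R)$.
\end{proposition}

\begin{proof}
Suppose that $t=a_1a_2^{-1}\cdots a_{2m+1}$ lies in $G(R)$ and in $H_k(R)\setminus R$. Apply Theorem~\ref{thm-localization} with $S=\{a_1,\dots,a_{2m+1}\}$. The maps $h_i$ extend to homomorphisms of free groups, so $h(t)\in G(R')\setminus R'$. This contradicts Lemma~\ref{lem-catalan}.
\end{proof}

\begin{remark}\label{rem-groups}
A matrix property $N$ holds in $\Grp$ if and only if its right column $y$ is an alternating product $c_1c_2^{-1}\cdots c_{2m+1}$ of left columns, computed in each row in the free group on the variables. Indeed, if $N$ holds in $\Grp$, then $y$ is a group word in the left columns. Fix a left column $b$, and apply in row $i$ the endomorphism which sends each variable $v$ to $vb_i^{-1}$. This expresses $yb^{-1}$ as a word in the elements $cb^{-1}$, and so $y$ as an alternating product. The converse is clear.
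\end{remark}

Consider a system $x\equiv a_i\pmod{\theta_i}$, where $a_1,\dots,a_r:S\rightarrow X$ are morphisms in a regular category and the $\theta_i$ are effective equivalence relations on $X$. Following \cite{Hoe19}, it is \emph{approximately solvable} if there are a regular epimorphism $\alpha:Q\rightarrow S$ and a morphism $x:Q\rightarrow X$ with $(x,a_i\alpha)\eot{Q}\theta_i$ for all $i$. We call it \emph{formally solvable} if there are $b_1,\dots,b_{2m+1}:S\rightarrow X$ such that, for each $i$, the equation $a_i=b_1b_2^{-1}\cdots b_{2m+1}$ holds in the free group on the set $\hom(S,X)/\theta_i$.

\begin{theorem}\label{thm-characterization}
For a regular category $\C$ and $k\geqslant2$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\C$ has the property $\Cube_k$.
\item $\C$ has the property $\Edge_k$.
\item $\C$ has every matrix property of dimension at least $k$ which holds in $\Grp$.
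\item Let $R$ be a subobject of $A_1\times\cdots\times A_r$, and let $t:S\rightarrow A_1\times\cdots\times A_r$. Suppose that each projection of $t$ to fewer than $k$ coordinates factors through the corresponding image of $R$, and that $t$ is an alternating product in $\prod_iF(\hom(S,A_i))$ of morphisms which factor through $R$. Then $t\eot{S}R$.
\item A formally solvable system of congruences in $\C$ is approximately solvable as soon as each subsystem of fewer than $k$ congruences is.
\end{enumerate}
In particular, a variety has a $k$-cube term if and only if $R=H_k(R)\cap G(R)$ for every subalgebra $R$ of a finite product.
\end{theorem}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is in Proposition~\ref{prop-edge}.

For (ii) $\Rightarrow$ (iii), let $N$ be such a matrix. If the left columns of an interpretation of $N$ lie in a relation $R$ between sets, then the right column lies in $H_k(R)$, because $\dim N\geqslant k$, and in $G(R)$, by Remark~\ref{rem-groups}. Apply Proposition~\ref{prop-hull} and Lemma~\ref{lem-sets}.

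For (iii) $\Rightarrow$ (iv), take pullbacks to obtain one regular epimorphism $\alpha:Q\rightarrow S$ and, for each set $I$ of fewer than $k$ coordinates, some $a_I\eot{Q}R$ which agrees with $t\alpha$ on $I$. Form the matrix whose left columns are the $a_I$ and the factors of the alternating product composed with $\alpha$, and whose right column is $t\alpha$, treating the morphisms $Q\rightarrow A_i$ as variables. It has dimension at least $k$ and holds in $\Grp$. So $t\alpha\eot{Q}R$, and therefore $t\eot{S}R$.

For (iv) $\Rightarrow$ (v), let $\theta_i$ be the kernel pair of $f_i:X\rightarrow A_i$. Let $R$ be the image of $(f_1,\dots,f_r)$, and put $t=(f_1a_1,\dots,f_ra_r)$. The hypotheses of (v) give those of (iv), so $t\eot{S}R$. Pulling back the regular epimorphism from $X$ onto $R$ gives an approximate solution.

For (v) $\Rightarrow$ (i), let $v_U\eot{S}R$ be the left columns of an interpretation of $\Cube_k$, regarded as morphisms into the domain of $R$. Let $\theta_l$ be the kernel pair of the $l$-th projection of $R$, and let $a_l=v_{\{l'\}}$ for some $l'\neq l$. The morphism $v_{\{l\}}$ solves all the congruences except the $l$-th, and $v_{\{1\}}v_{\{1,2\}}^{-1}v_{\{2\}}$ is a formal solution. An approximate solution shows that the right column factors through $R$.

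In the last statement, the `only if' part is Proposition~\ref{prop-hull}. For the `if' part, the tuples just used show that the equality makes every $k$-ary subalgebra $\Cube_k$-closed.
\end{proof}

\subsection{Finite algebras}
Lagerkvist and Wahlstr\"om \cite{LW17} study relations which are the restriction of a relation with a Mal'tsev polymorphism on a larger finite set. We show that, apart from constraints of bounded arity, every relation compatible with an algebra with few subpowers is of this kind, and that the larger set can be fixed in advance.

For a finite non-empty set $A$, consider all triples $(D,q,\varepsilon)$, where $D\subseteq A$, $q$ is a Mal'tsev operation on $D$, and $\varepsilon:A\rightarrow D$ is any map. Let $\widehat A$ be the product of the algebras $(D,q)$ over these triples. It is a finite Mal'tsev algebra, and the maps $\varepsilon$ embed the set $A$ into it. For $R\subseteq A^r$, let $\widehat R$ be the subalgebra of $\widehat A^{\,r}$ generated by $R$.

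\begin{theorem}\label{thm-finite}
A finite algebra $A$ has a $k$-cube term if and only if $R=H_k(R)\cap\widehat R$ for every subalgebra $R$ of a finite power of $A$.
\end{theorem}

\begin{proof}
Suppose that $A$ has a $k$-cube term, and let $t\in H_k(R)\setminus R$. It suffices to find triples $(D_i,q_i,\varepsilon_i)$ and a subalgebra of $\prod_i(D_i,q_i)$ which contains $\varepsilon(R)$ but not $\varepsilon(t)$. For then the product of the corresponding projections $\widehat A\rightarrow D_i$ shows that $t\notin\widehat R$.

If $k=2$, use a Mal'tsev term of $A$ and the identity maps. If $k\geqslant3$, take $R_0$ and $\rho$ from Lemma~\ref{lem-reduction}, and use one-element sets $D_i$ for the discarded coordinates. Take $g$ and $u$ from Lemma~\ref{lem-quasi} for the box $\prod_iA_i^0$, with $g$ sending gaps to gaps. Choose $m\geqslant1$ such that all the maps $g_i^m$ are idempotent, and put
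\[
D_i=g_i^m(A_i^0),\qquad q_i=g_i^{2m-1}u_i,\qquad\varepsilon_i=g_i^m\rho_i.
\]
Then $q_i$ restricts to a Mal'tsev operation on $D_i$. These operations preserve $R_0\cap\prod_iD_i$, which contains $\varepsilon(R)$, whereas $\varepsilon(t)$ is a gap of $R_0$.

Conversely, regard the columns of $\Cube_k$ as members of $(A^{A^2})^k$, by reading $x$ and $y$ as the two projections. Let $R$ be generated by the left columns $v_U$. The right column is in $H_k(R)$, because of the columns $v_{\{l\}}$. It is in $\widehat R$, because of $v_{\{1\}},v_{\{1,2\}},v_{\{2\}}$. So it is in $R$, and a term which produces it is a $k$-cube term.
\end{proof}

\section{The splitting of matrix properties}
We need two more lemmas. The first shows that the dimension depends only on the property, and the second shows that it can be prescribed.

\begin{lemma}\label{lem-dimension}
If $M$ is non-trivial and $M\Rightarrow N$, then $\dim M\leqslant\dim N$.
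\end{lemma}

\begin{proof}
Suppose that $j=\dim N<\dim M$, and choose $j$ rows of $N$ which no left column solves. Let $R=\{0,1\}^j\setminus\{(0,\dots,0)\}$, with one-element coordinates added for the other rows. Interpreting the right entry of each chosen row as $0$, and its other variables as $1$, shows that $R$ is not $N$-closed. By Lemma~\ref{lem-sets}, it is enough to show that $R$ is an $M$-relation.

If $j=1$, any operation on $\{0,1\}$ which satisfies the identities of $M$ preserves $R$. If $j\geqslant2$, define $f(a)=0$ if there is a row $i$ of $M$ such that $a_c=0$ for all $c$ with $x_{ic}=y_i$, and $f(a)=1$ otherwise. Since any two rows of $M$ are solved by a common column, $f$ satisfies the identities of $M$. Suppose that $f$ takes the value $0$ in all $j$ coordinates. The $j$ rows responsible for this are solved by a common column $c$, and then the $c$-th argument is the zero tuple. So $f$ preserves $R$.
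\end{proof}

For a non-trivial matrix $M$ of dimension $2$ and for $k\geqslant3$, define $M[k]$ as follows. Its left columns are those of $M$ and $k$ new ones. Its rows are the pairs $(i,l)$, where $i$ is a row of $M$ and $1\leqslant l\leqslant k$. The row $(i,l)$ agrees with row $i$ in the old columns and in the right column. It has a new variable in the $l$-th new column, and $y_i$ in the other new columns.

\begin{lemma}\label{lem-lift}
The matrix $M[k]$ is non-degenerate of dimension $k$, and $M[k]\wedge\Mal$ is equivalent to $M$.
\end{lemma}

\begin{proof}
A set of fewer than $k$ rows omits some second index $l$, and is solved by the $l$-th new column. In particular, $M[k]$ is non-trivial. On the other hand, no column solves the rows $(i_1,1),\dots,(i_k,k)$ if $\{i_1,i_2\}$ is not solved in $M$. So the dimension is $k$. We have $M\Rightarrow M[k]$ by ignoring the new arguments, and $M\Rightarrow\Mal$ by Proposition~\ref{prop-edge}.

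Conversely, let $R$ be an $M[k]$-relation and a $\Mal$-relation, which contains the left columns of an interpretation of $M$ but not its right column $t$. Projecting to a minimal set of coordinates, we may assume that $t$ is a gap. Since $M$ is non-trivial and the binary projections of $R$ are difunctional, at least three coordinates remain. Call three of them $1,2,3$, choose witnesses $t^1,t^2,t^3$, and write $t=(t_1,t')$.

Let $f$ be an $M[k]$-operation on a box containing all these tuples. For a partition $(J_1,J_2,J_3)$ of $\{1,\dots,k\}$ into possibly empty sets, apply $f$ with the left columns of $M$ in the old places and with $t^s$ in the new places $J_s$. This gives a tuple of $R$ of the form
\[
\big(w_1(J_1),w_2(J_2),w_3(J_3),t_4,\dots,t_r\big),
\]
where $w_s(J)$ depends only on $J$, and $w_s(J)=t_s$ if $|J|\leqslant1$. In particular, $(w_1(\{1,\dots,k\}),t')\in R$.

For $l\notin J$, let $K$ be the complement of $J\cup\{l\}$. The partitions $(J,\{l\},K)$ and $(J\cup\{l\},\emptyset,K)$ give two tuples of $R$ which agree outside the first coordinate. By difunctionality, $(w_1(J\cup\{l\}),t')\in R$ implies $(w_1(J),t')\in R$. Descending to $J=\emptyset$, we obtain $t\in R$, a contradiction.
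\end{proof}

We can now assemble the main theorem. Let $\mathcal R$ be the poset of non-degenerate matrix properties of regular categories, taken up to equivalence and ordered by implication. Let $\mathcal M\subseteq\mathcal R$ consist of those which imply $\Mal$. By Proposition~\ref{prop-edge} and Lemma~\ref{lem-dimension}, these are the properties of dimension $2$, as was shown in \cite{HJ22}.

\begin{theorem}\label{thm-main}
For a non-degenerate matrix $M$ and any matrix $N$, the following are equivalent.
\begin{enumerate}[(i)]
\item $M\Rightarrow N$.
\item $\dim M\leqslant\dim N$ and $M\wedge\Mal\Rightarrow N$.
\end{enumerate}
Moreover, $M\mapsto(\dim M,\,M\wedge\Mal)$ is an isomorphism of posets
\[
\mathcal R\;\cong\;\{2<3<4<\cdots\}\times\mathcal M.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem-dimension} gives (i) $\Rightarrow$ (ii). Assume (ii), and put $k=\dim M$. Let $R$ be an $M$-relation which contains the set $S$ of left columns of an interpretation of $N$, and let $t$ be the right column. Then $t\in H_k(R)$. If $t\notin R$, Theorem~\ref{thm-localization} gives an $M$-relation and $\Mal$-relation $R'$ with $h(S)\subseteq R'$ and $h(t)\notin R'$. So $R'$ is not $N$-closed, contrary to (ii) and Lemma~\ref{lem-sets}. Hence $R$ is $N$-closed, and (i) follows from Lemma~\ref{lem-sets}.

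The equivalence shows that the displayed map is well defined and is an order embedding. It is surjective by Lemma~\ref{lem-lift}.
\end{proof}

\subsection{Properties without affine models}
Call a matrix $M$ \emph{affine} if vector spaces over some field have the property $M$. This says that the linear system
\[
\sum_{c\,:\,x_{ic}=v}\lambda_c=\begin{cases}1&\text{if }v=y_i,\\0&\text{otherwise,}\end{cases}\qquad\text{for each row $i$ and each variable $v$ in it,}\tag{$\dagger$}
\]
has a solution in some field, which can be decided from the Smith normal form. The proof of the next lemma uses the classical passage from a Latin square with a Mal'tsev operation to an abelian group (see \cite{Gum79}).

\begin{lemma}\label{lem-affine}
If $M$ is non-trivial and not affine, then $M\wedge\Mal\Rightarrow\Maj$.
\end{lemma}

\begin{proof}
Otherwise there is a ternary relation $R$ with a gap $t$, which is an $M$-relation and a $\Mal$-relation. Write $R_{ij}$ for its binary projections, which are difunctional. Put
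\[
U_i=\{u\mid(u,t_j)\in R_{ij}\text{ for both }j\neq i\},\qquad L=R\cap(U_1\times U_2\times U_3).
\]
Then $t_i\in U_i$. Operations on large enough boxes preserve the $U_i$, because they are idempotent. So $L$ is an $M$-relation and a $\Mal$-relation between the $U_i$.

For $u\in U_1$ and $v\in U_2$, difunctionality of $R_{12}$ gives some $(u,v,w)\in R$, and difunctionality of $R_{13}$ and $R_{23}$ gives $w\in U_3$. By symmetry, all binary projections of $L$ are full. Identify two elements of $U_i$ if they complete a common pair to a triple of $L$. By difunctionality this is an equivalence relation, and $L$ is saturated for it. In the quotient, any two coordinates of a triple of $L$ determine the third. The quotient is again an $M$-relation and a $\Mal$-relation, as we may compute with representatives. Its three sets have more than one element, since $t\notin L$.

Fix a triple of the quotient and call it $(0,0,0)$. Identify the three sets with one set $X$, in such a way that $(x,0,x)$ and $(0,x,x)$ belong to the relation. The relation is then the graph of a loop operation $+$ on $X$. Take an operation on a box $Y^3$ with $0\in Y\subseteq X$. Since it is idempotent, its three components are equal to one map $f$, and
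\[
f(\bar a+\bar b)=f(\bar a)+f(\bar b)
\]
whenever the entries of $\bar a$, $\bar b$ and $\bar a+\bar b$ are in $Y$. For a Mal'tsev operation $p$ on a large enough box, this gives
\[
a+b=p(a,0,b)=b+a,\qquad a+(b+c)=p(a+b,b,b+c)=(a+b)+c.
\]
So $X$ is a non-zero abelian group.

Choose $g\neq0$ in $X$, of prime order if $X$ has torsion. Let $Y$ be the subgroup generated by $g$ in that case, and $\{0,g\}$ otherwise. Let $f$ be an $M$-operation on $Y^3$, and let $\lambda_c$ be its value at the tuple with $g$ in the place $c$ and $0$ elsewhere. The identities of $M$ show that the $\lambda_c$ satisfy $(\dagger)$, with $g$ in place of $1$. If $g$ has prime order $\ell$, then $\ell\lambda_c=0$, so that $g$ and the $\lambda_c$ lie in a vector space over $\mathbb F_\ell$. Otherwise they lie in the rational vector space $X\otimes\mathbb Q$. A linear functional sending $g$ to $1$ gives a solution of $(\dagger)$, a contradiction.
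\end{proof}

\begin{corollary}\label{cor-decide}
Let $M$ and $N$ be non-degenerate.
\begin{enumerate}[(i)]
\item If $M$ is not affine, then it is equivalent to $\Ari$ when $\dim M=2$, and to $\NU_k$ when $\dim M=k\geqslant3$.
\item If $M$ is not affine, then $M\Rightarrow N$ if and only if $\dim M\leqslant\dim N$.
\item If $N$ is not affine, then $M\Rightarrow N$ if and only if $M$ is not affine and $\dim M\leqslant\dim N$.
\item $\Cube_k\Rightarrow N$ if and only if $k\leqslant\dim N$ and $N$ holds in $\Grp$.
\end{enumerate}
In particular, $M$ implies the majority property if and only if $\dim M\leqslant3$ and $(\dagger)$ has no solution in any field.
\end{corollary}

\begin{proof}
The property $\Ari$ implies every non-trivial matrix property of regular categories \cite{HJ24}, so it is the least element of $\mathcal M$. By Lemma~\ref{lem-affine}, $M\wedge\Mal$ is equivalent to $\Ari$ whenever $M$ is not affine. This applies in particular to $\NU_k$. Now (i) and (ii) follow from Theorem~\ref{thm-main}. Part (iii) follows from (ii), since every consequence of an affine property is affine. Part (iv) follows from Theorem~\ref{thm-characterization} and Lemma~\ref{lem-dimension}, since $\Grp$ has the property $\Cube_k$.
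\end{proof}

For varieties, part (i) is close to the theorem of \cite{BIMMVW10} that a congruence distributive variety with a $k$-edge term, $k\geqslant3$, has a $k$-ary near-unanimity term.

\section{Concluding remarks}
Two examples show how Theorem~\ref{thm-main} is used.

\textit{Illustration 1:} the matrix $\NU_k\wedge\Mal$ has dimension $2$ and is not affine. So a regular Mal'tsev category with any near-unanimity property is a majority category. The 2019 preprint of \cite{Hoe19} states this for Barr-exact categories and $k=4$, and remarks that it fails for regular categories. In fact exactness is not needed, in agreement with the observation in \cite{HJJ22} that it has no effect on implications between matrix properties.

\textit{Illustration 2:} for a prime $p$, let $P_p$ be the matrix of the $(p+1)$-ary identities $f(x,\dots,x,y,x,\dots,x)=y$, with $y$ in any one place. It is non-trivial of dimension $2$, and holds for vector spaces exactly in characteristic $p$. These properties are therefore pairwise incomparable. By Theorem~\ref{thm-main}, the properties $P_p[k]$ form an infinite antichain between $\NU_k$ and $\Cube_k$, for each $k\geqslant3$. Thus the majority property has infinitely many independent weakenings which still imply $\Cube_3$, and all of them come from properties of Mal'tsev categories.

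What is left of the question of \cite{HJ24} is the comparison of two affine matrices of dimension $2$. By Theorem~\ref{thm-main} and Corollary~\ref{cor-decide}, an algorithm for this case would decide all implications between matrix properties of regular categories.

\end{document}
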